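\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\zero}{\operatorname{div}}

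\begin{document}

\title[Lifting special divisors in the expected dimension]
{Lifting special divisors from metric graphs in the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a metric graph of genus $g$. We show that, if $r+1$
translates of $W_{d-r}(\Gamma)$ by effective divisors of degree $r$ meet
properly at a class of degree $d<g$, then this class lifts with rank at
least $r$ to every curve of genus $g$ with skeleton $\Gamma$. No
assumption is made on the shape of $\Gamma$ or on its edge lengths. We
use this criterion to determine the tropicalizations of the
Brill--Noether varieties when $\Gamma$ has general transmission with
respect to two points whose difference generates a dense subgroup of the
Jacobian. We also show that every divisor on a very general chain of
loops and theta graphs lifts with its rank.
\end{abstract}

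\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}
Let $\KK$ be an algebraically closed field which is complete for a
non-Archimedean valuation with value group $\RR$. Let $\Gamma$ be a
compact connected metric graph of genus $g\geq 1$. By a \emph{curve with
skeleton} $\Gamma$, we mean a connected smooth projective curve $X$ over
$\KK$ of the same genus $g$, together with an identification of $\Gamma$
with a skeleton of $X^{\an}$. The retraction $\tau\colon X(\KK)\to\Gamma$
induces a map $\tau_*$ on divisors and a map
$\trop\colon\Pic^d(X)\to\Pic^d(\Gamma)$ on divisor classes. By the
specialization inequality of Baker \cite{B}, the loci of classes of degree
$d$ and rank at least $r$ satisfy
\begin{equation}
\label{eqn:inclusion}
  \trop\bigl(W^r_d(X)\bigr)\subseteq W^r_d(\Gamma).
\end{equation}

The lifting problem asks for a description of the left-hand side (see
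\cite{BJ} for a survey). No simple answer can be expected in full
generality, since Cartwright \cite{Ca} showed that the problem for $r=2$
already encodes the realizability of matroids of rank $3$. The situation
is much better for a generic chain of loops. Cools, Draisma, Payne and
Robeva \cite{CDPR} proved that the dimension of $W^r_d(\Gamma)$ is then
governed by the Brill--Noether number
\[
  \rho=\rho(g,r,d):=g-(r+1)(g-d+r),
\]
and Cartwright, Jensen and Payne \cite{CJP} proved that
\eqref{eqn:inclusion} is an equality for every $X$. Their theorem leads
to the following question (cf.\ \cite{CJP, BJ}).

\begin{Question}
\label{q}
Suppose that $W^r_d(\Gamma)$ has local dimension $\rho$ at a class $x$.
Under what conditions does $x$ lie in $\trop(W^r_d(X))$ for every curve
$X$ with skeleton $\Gamma$?
\end{Question}

The proof in \cite{CJP} uses the explicit classification of special
divisors on a chain of loops. In this paper we give a condition which
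makes sense on every metric graph. Let $W_e(\Gamma):=W^0_e(\Gamma)$ be
the locus of effective classes of degree $e$. By the definition of the
rank, $W^r_d(\Gamma)$ is the intersection of the translates
$W_{d-r}(\Gamma)+[E]$ over all effective divisors $E$ of degree $r$. Our
first result says that $x$ lifts as soon as $r+1$ of these translates cut
the dimension down to $\rho$.

\begin{Theorem}
\label{thm:main}
Let $\Gamma$ be a metric graph of genus $g$, and let $0\leq r\leq d\leq
g-1$. Let $E_0,\ldots,E_r$ be effective divisors of degree $r$ on
$\Gamma$, and let $x$ be a point of
\[
  \bigcap_{j=0}^r\bigl(W_{d-r}(\Gamma)+[E_j]\bigr)
\]
at which this set has local dimension at most $\rho(g,r,d)$. Then
$x\in\trop(W^r_d(X))$ for every curve $X$ with skeleton $\Gamma$. In
particular, $x$ has rank at least $r$.
\end{Theorem}

We do not assume that $x$ has rank at least $r$. The following special
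case has a hypothesis that can be checked by linear algebra. We call an
effective divisor $B$ \emph{non-separating} if it is a sum of distinct
points of valence $2$ and $\Gamma\setminus\Supp(B)$ is connected. For such
$B$, we put
\[
  Z(B):=H_1(\Gamma\setminus\Supp(B),\RR)\subseteq H_1(\Gamma,\RR).
\]

\begin{Corollary}
\label{cor:cycles}
Let $D$ be a divisor of degree $d\leq g-1$ on $\Gamma$. Assume that, for
$j=0,\ldots,r$, we have $D\sim E_j+B_j$ with $E_j$ effective of degree
$r$ and $B_j$ non-separating. Assume further that the sum
$Z(B_0)+\cdots+Z(B_r)$ is direct. Then $D$ has rank exactly $r$, and every
curve with skeleton $\Gamma$ carries a divisor $\widetilde D$ of rank $r$
with $\tau_*(\widetilde D)=D$.
\end{Corollary}

We next describe a class of graphs for which no condition on $x$ is needed
in Question~\ref{q}. Pflueger and Solomon \cite{PS} constructed
Brill--Noether general graphs by means of \emph{transmission
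permutations}. For two marked points $u,v\in\Gamma$, the transmission
permutation of $D$ records the ranks of all the divisors $D+au-bv$. We say
that $(\Gamma,u,v)$ has \emph{general transmission} if every divisor has
such a permutation and none of these has more than $g$ inversions (see
Definition~\ref{def:general}). This is a non-existence condition: it does
not refer to dimensions.

\begin{Theorem}
\label{thm:transmission}
Assume that $(\Gamma,u,v)$ has general transmission and that $[u-v]$
generates a dense subgroup of $\Pic^0(\Gamma)$. Let $r\geq0$ and $d$
satisfy $g-d+r\geq1$.
\begin{enumerate}
\item
We have $\dim W^r_d(\Gamma)\leq\rho$.
\item
For every curve $X$ with skeleton $\Gamma$, the set $\trop(W^r_d(X))$
consists of exactly those points at which $W^r_d(\Gamma)$ has local
dimension $\rho$. In particular, it does not depend on $X$.
\end{enumerate}
\end{Theorem}

Finally, we obtain equality in \eqref{eqn:inclusion} for metric versions
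of the chains considered in \cite{PS}. By a \emph{very general link}, we
mean a twice-marked metric graph $(\Gamma,u,v)$ of one of the following
types.
\begin{enumerate}
\item[(a)]
$\Gamma$ is a segment with endpoints $u$ and $v$.
\item[(b)]
$\Gamma$ is a circle, and the lengths of the two arcs between $u$ and $v$
have irrational ratio.
\item[(c)]
$\Gamma$ is a theta graph, that is, it consists of two vertices $w,w'$
joined by edges $e_1,e_2,e_3$ of lengths $\ell_1,\ell_2,\ell_3$. The
points $u$ and $v$ lie in the interiors of $e_1$ and $e_2$, at distances
$p$ and $q$ from $w$ along these edges. The numbers $p,q$ are linearly
independent in the $\QQ$-vector space
$\RR/(\QQ\ell_1+\QQ\ell_2+\QQ\ell_3)$.
\end{enumerate}
A \emph{chain} of twice-marked graphs $(\Gamma_i,u_i,v_i)$, $1\leq i\leq
n$, is obtained by identifying $v_i$ with $u_{i+1}$ for each $i<n$. It is
marked at $u_1$ and $v_n$.

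\begin{Theorem}
\label{thm:chain}
Let $\Gamma$ be a chain of very general links, and let $X$ be any curve
with skeleton $\Gamma$. Then every divisor $D$ on $\Gamma$ is of the form
$\tau_*(\widetilde D)$ for a divisor $\widetilde D$ on $X$ with the same
rank as $D$.
\end{Theorem}

\subsection{Remarks}

\begin{Remark}
We do not answer Question~\ref{q} completely. Theorem~\ref{thm:main} gives
a sufficient condition on an arbitrary graph, and we do not claim that it
is necessary. The full tropicalization of $W^r_d(X)$ is determined here
only for the graphs of Theorems~\ref{thm:transmission} and
\ref{thm:chain}, and more generally for those of
Proposition~\ref{prop:D}.
\end{Remark}

\begin{Remark}
The closest earlier results are those of \cite{CJP} and their extension
by He \cite{He} to divisors with imposed ramification. Both concern
generic chains of loops. When no link of type (c) occurs,
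Theorem~\ref{thm:chain} is contained in \cite{CJP}, where rational ratios
of sufficiently large height are also allowed. The case that is new is
that of chains containing theta graphs. Corollary~\ref{cor:cycles} is an
analogue, for arbitrary graphs, of the lifting of vertex avoiding classes
in \cite{CJP}. For pencils there are also general lifting results by
Amini, Baker, Brugall\'e and Rabinoff \cite{ABBR} and by Luo and Manjunath
\cite{LM}. In those results the curve is constructed together with the
pencil, whereas here it is prescribed.
\end{Remark}

\begin{Remark}
There is no restriction on the characteristic of $\KK$ or of its residue
field. We take the value group to be $\RR$ in order to avoid rationality
conditions on points of $\Gamma$.
\end{Remark}

\subsection{Strategy of the proof and other results}
As in \cite{CJP, He}, we begin by lifting a proper tropical intersection
to the Jacobian of $X$, following the principle established by Osserman
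and Payne \cite{OP} and by Rabinoff \cite{Ra}. This produces a line bundle
with $r+1$ sections, the $j$-th of which vanishes on a lift of $E_j$. The
difficulty is that these sections could span a space of smaller
dimension. On a chain of loops this is excluded by their orders of
vanishing at the two ends of the chain. On an arbitrary graph there is no
such information. We replace it by the following statement on algebraic
curves, which shows that too few sections force an excess intersection.

\begin{Proposition}
\label{prop:excess}
Let $X$ be a connected smooth projective curve of genus $g$ over an
algebraically closed field, and let $0\leq r\leq d\leq g-1$. Let
$\widetilde E_0,\ldots,\widetilde E_r$ be effective divisors of degree $r$
on $X$, and put
\[
  Y:=\{L\in\Pic^d(X)\mid h^0(L(-\widetilde E_j))>0
  \text{ for } j=0,\ldots,r\}.
\]
If $L\in Y$ and $\dim_LY\leq\rho(g,r,d)$, then $h^0(L)\geq r+1$.
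\end{Proposition}

For Theorem~\ref{thm:transmission}, we have to derive a bound on
dimensions from a non-existence statement. By the density assumption,
every polytope of positive dimension is crossed by a translate of the
theta divisor by a large multiple of $[u-v]$. Such a crossing lowers the
dimension by one and adds an inversion. For Theorem~\ref{thm:chain}, we
show in addition that the Brill--Noether loci are of pure dimension, using
the gluing formalism of \cite{Pf, PS}.

In Sect.~\ref{sec:prelim}, we fix the notation and state the known results
that we use. In Sect.~\ref{sec:proper}, we lift proper intersections. In
Sect.~\ref{sec:main}, we prove Proposition~\ref{prop:excess},
Theorem~\ref{thm:main} and Corollary~\ref{cor:cycles}.
Sect.~\ref{sec:transmission} and Sect.~\ref{sec:chain} contain the proofs
of Theorem~\ref{thm:transmission} and Theorem~\ref{thm:chain}.

\section{Preliminaries}
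\label{sec:prelim}
In this section, we collect the facts on divisors, tropicalization and
permutations that are needed later.

\subsection{Divisors on a metric graph}
For a piecewise linear function $f$ on $\Gamma$ with integer slopes, the
coefficient of $\zero(f)$ at a point is the sum of the outgoing slopes of
$f$ there. We write $D\sim D'$ if $D-D'=\zero(f)$ for some $f$, and we
write $[D]$ for the class of $D$. A class is \emph{effective} if it
contains an effective divisor.

Let $h(D)$ be the least degree of an effective divisor $E$ such that
$[D-E]$ is not effective. The \emph{rank} of $D$ is $h(D)-1$. Subtracting
a point from $D$ lowers $h(D)$ by $0$ or $1$. With $K_\Gamma$ the
canonical divisor, the Riemann--Roch theorem \cite{BN, GK, MZ} reads
\[
  h(D)-h(K_\Gamma-D)=\deg(D)-g+1.
\]

Integration along paths identifies $\Pic^0(\Gamma)$ with the torus
\[
  \Hom(H_1(\Gamma,\RR),\RR)/H_1(\Gamma,\ZZ)
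\]
(see \cite{MZ}). When a point moves along an oriented edge $e$, its class
moves in the direction of the functional which sends a cycle to its
coefficient at $e$.

A subset of $\Pic^d(\Gamma)$ is \emph{polyhedral} if it is a finite union
of images of polytopes. It is \emph{pure} of dimension $m$ if its local
dimension is $m$ at each of its points. The empty set has dimension
$-\infty$. The sets $W^r_d(\Gamma)$ are polyhedral \cite{LPP}. We put
$\Theta:=W_{g-1}(\Gamma)$.

The next lemma is well known (cf.\ \cite{Luo}).

\begin{Lemma}
\label{lemma:rigid}
Let $B$ be a non-separating divisor of degree $e$.
\begin{enumerate}
\item
$B$ is the only effective divisor in its class. In particular, $h(B)=1$.
\item
We have $\dim Z(B)=g-e$. Near $[B]$, the set $W_e(\Gamma)$ is an affine
subspace whose direction is the annihilator of $Z(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $B+\zero(f)\geq0$ with $f$ non-constant. Let $A$ be the
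set where $f$ is maximal. The coefficient of $\zero(f)$ is negative at
each point of $\partial A$, so $\partial A\subseteq\Supp(B)$. Since
$\Gamma\setminus\Supp(B)$ is connected and dense, and since $A\neq\Gamma$,
we get $A\subseteq\Supp(B)$. At a point of $A$, the coefficient of
$\zero(f)$ is then at most $-2$, while that of $B$ is $1$. This is a
contradiction.

(2) Cutting $\Gamma$ at $e$ points of valence $2$ without disconnecting it
lowers the first Betti number by $e$. By (1) and the compactness of
$\Gamma^e$, every effective class near $[B]$ is represented by a divisor
near $B$. The directions in which the points of $B$ move are functionals
whose common kernel is $Z(B)$, so they span its annihilator.
\end{proof}

\subsection{Specialization and tropicalization}
Let $X$ be a curve with skeleton $\Gamma$, and let $J$ be its Jacobian.
The map $\tau$ is surjective, because the value group is $\RR$. We choose
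a base point of $X$ and use it to identify $\Pic^d(X)$ with $J$ and
$\Pic^d(\Gamma)$ with $\Pic^0(\Gamma)$.

\begin{Theorem}[\cite{B, AB, BR}]
\label{thm:specialization}
The map $\tau_*$ sends the group of principal divisors of $X$ onto that of
$\Gamma$, and $\tau_*(K_X)\sim K_\Gamma$. For every divisor $\widetilde D$
on $X$, we have $h^0(\widetilde D)\leq h(\tau_*(\widetilde D))$.
\end{Theorem}

By the first assertion, if $\trop(L)=[D]$, then $L$ is represented by a
divisor $\widetilde D$ with $\tau_*(\widetilde D)=D$. Thus it is enough to
lift classes.

\begin{Theorem}[\cite{BR}]
\label{thm:uniformization}
There is a uniformization $J^{\an}=T^{\an}/M$, where $T=\GG_m^g$ and the
coordinatewise valuation $\trop\colon T^{\an}\to\RR^g$ maps $M$
isomorphically onto a lattice $\Lambda$. There is an isomorphism of real
tori $\RR^g/\Lambda\cong\Pic^0(\Gamma)$ under which the induced map
$J^{\an}\to\RR^g/\Lambda$ extends $\trop\colon J(\KK)\to\Pic^0(\Gamma)$.
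\end{Theorem}

\begin{Theorem}[Gubler \cite{Gu}]
\label{thm:Gubler}
If $Y\subseteq J$ is an irreducible closed subvariety of dimension $m$,
then $\trop(Y^{\an})$ is a polyhedral set, pure of dimension $m$.
\end{Theorem}

Since the value group is $\RR$, each non-empty fiber of $\trop$ on
$Y^{\an}$ is a strictly affinoid space and has a $\KK$-point. Hence
$\trop(Y^{\an})=\trop(Y(\KK))$, and we write $\trop(Y)$ for this set.

We also use two standard dimension estimates (see \cite[Chapters II and
IV]{ACGH}). For a map between vector bundles of ranks $a$ and $b$ on an
irreducible variety, each component of the locus where the rank is at most
$k\leq\min(a,b)$ has codimension at most $(a-k)(b-k)$. As a consequence,
if $g-d+r\geq0$, then each component of $W^r_d(X)$ has dimension at least
$\rho(g,r,d)$.

\subsection{Transmission permutations}
\label{subsec:perm}
In this subsection, we follow \cite{Pf, PS}, and we allow $g=0$. For a
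permutation $\sigma$ of $\ZZ$, we put
\begin{align*}
  s_\sigma(a,b)&:=\#\{n\geq b\mid\sigma(n)\leq a\},\\
  \inv(\sigma)&:=\#\{(n,n')\mid n<n',\ \sigma(n)>\sigma(n')\}.
\end{align*}
Let $\Sfr$ be the group of permutations of $\ZZ$ that move only finitely
many integers. It is generated by the transpositions $t_a=(a,\,a+1)$, and
$\inv$ is its length function. The Bruhat order on $\Sfr$ is given by
$\sigma\leq\sigma'$ if and only if $s_\sigma\leq s_{\sigma'}$. If
$\sigma<\sigma'$, then $\inv(\sigma)<\inv(\sigma')$ (see
\cite[Chapter~2]{BB}).

A twice-marked graph $(\Gamma,u,v)$ is \emph{submodular} if
\[
  \Delta(D):=h(D)-h(D-u)-h(D-v)+h(D-u-v)\geq0
\]
for every divisor $D$. Assume this, and let $D$ have degree $g$. By
telescoping and the Riemann--Roch theorem, every row and every column of
the matrix $\bigl(\Delta(D+au-bv)\bigr)_{a,b\in\ZZ}$ has sum $1$. Hence
there is a permutation $\sigma_D$ of $\ZZ$ such that the non-zero entries
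are at the positions $(\sigma_D(b),b)$. Summing over quadrants, we get
\begin{equation}
\label{eqn:sigma}
\begin{aligned}
  h(D+au-bv)&=s_{\sigma_D}(a,b),\\
  h(K_\Gamma-D-au+bv)&=\#\{n<b\mid\sigma_D(n)>a\}.
\end{aligned}
\end{equation}
We call $\sigma_D$ the \emph{transmission permutation} of $D$. Every
divisor has degree $g$ after adding a multiple of $u$, so nothing is lost
by this normalization of the degree.

If $n$ occurs in no inversion of $\sigma_D$, then \eqref{eqn:sigma} with
$(a,b)=(\sigma_D(n),n)$ and the Riemann--Roch theorem give
$\sigma_D(n)=n$. Thus $\sigma_D\in\Sfr$ whenever $\inv(\sigma_D)$ is
finite.

\begin{Definition}[cf.\ \cite{PS}]
\label{def:general}
We say that $(\Gamma,u,v)$ has \emph{general transmission} if it is
submodular and $\inv(\sigma_D)\leq g$ for every divisor $D$ of degree $g$.
\end{Definition}

For $\sigma\in\Sfr$, we put
\[
  W^\sigma:=\{[D]\in\Pic^g(\Gamma)\mid
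  h(D+au-bv)\geq s_\sigma(a,b)\text{ for all }a,b\}.
\]
For all but finitely many $(a,b)$ we have $s_\sigma(a,b)=\max(0,a-b+1)$,
and then the condition holds automatically. Hence $W^\sigma$ is
polyhedral. If $\sigma_D\in\Sfr$, then $[D]\in W^\sigma$ means that
$\sigma_D\geq\sigma$. Also,
\begin{equation}
\label{eqn:simple}
  W^{t_a}=\{[D]\mid[D+au-(a+1)v]\in\Theta\}
\end{equation}
is a translate of $\Theta$.

The \emph{Demazure product} $\alpha\star\beta$ of $\alpha,\beta\in\Sfr$ is
the largest element of
$\{\alpha'\beta'\mid\alpha'\leq\alpha,\ \beta'\leq\beta\}$.

\begin{Theorem}[see \cite{Pf}]
\label{thm:Demazure}
Let $\alpha,\beta,\sigma\in\Sfr$.
\begin{enumerate}
\item
We have $s_{\alpha\star\beta}(a,b)=
\min_{l\in\ZZ}\bigl(s_\alpha(a,l)+s_\beta(l-1,b)\bigr)$.
\item
We have $\sigma\leq\alpha\star\beta$ if and only if $\sigma=\alpha'\beta'$
for some $\alpha'\leq\alpha$ and $\beta'\leq\beta$ with
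$\inv(\sigma)=\inv(\alpha')+\inv(\beta')$.
\end{enumerate}
\end{Theorem}

The assertion (2) is a form of the subword property of the Bruhat order.

\section{Proper intersections in the Jacobian}
\label{sec:proper}
In this section, we lift proper intersections from $\Pic^0(\Gamma)$ to
$J$. The analogous statement for an algebraic torus is due to Osserman and
Payne \cite{OP}, and versions for Jacobians are used in \cite{CJP, He}. We
include a proof of the form that we need.

\begin{Proposition}
\label{prop:proper}
Let $Y_0,\ldots,Y_r$ be irreducible closed subvarieties of $J$, and put
$m:=g-\sum_j(g-\dim Y_j)$. Let $x$ be a point of $\bigcap_j\trop(Y_j)$ at
which this set has local dimension at most $m$. Then there exists
$y\in\bigcap_jY_j(\KK)$ with $\trop(y)=x$.
\end{Proposition}

\begin{proof}
The hypothesis implies that $m\geq0$.

\smallskip
\textbf{Step 1.}\quad
We lift $x$ to $\RR^g$ and take a small open box $U$ around it, whose
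closure $\overline U$ embeds in $\RR^g/\Lambda$. By
Theorem~\ref{thm:uniformization}, the open polyannulus
$\trop^{-1}(U)\subset T^{\an}$ is identified with an open subspace of
$J^{\an}$.

Near $x$, the set $\bigcap_j\trop(Y_j)$ is a finite union of polytopes of
dimension at most $m$ containing $x$. We choose a linear map
$\lambda\colon\RR^g\to\RR^m$ with integer coefficients which is injective
on each of them. After shrinking $U$, we have
\begin{equation}
\label{eqn:isolated}
  \overline U\cap\lambda^{-1}(\lambda(x))\cap
  \bigcap_j\trop(Y_j)=\{x\}.
\end{equation}
Let $\chi\colon T\to\GG_m^m$ be the monomial map given by $\lambda$. Put
$N:=rg+m=\sum_j\dim Y_j$, and define
\[
  \psi\colon T^{r+1}\to T^r\times\GG_m^m=\GG_m^N,\qquad
  (y_0,\ldots,y_r)\mapsto(y_1/y_0,\ldots,y_r/y_0,\chi(y_0)).
\]
Let $\Psi$ be the corresponding linear map of real vector spaces, and put
$z:=\Psi(x,\ldots,x)$.

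By \eqref{eqn:isolated}, the compact set
$P:=\prod_j(\trop(Y_j)\cap\overline U)$ meets $\Psi^{-1}(z)$ only at
$(x,\ldots,x)$. Let $U'\subset U$ be a compact neighborhood of $x$. By
compactness, there is an open box $V$ around $z$ with
\begin{equation}
\label{eqn:confined}
  P\cap\Psi^{-1}(V)\subseteq(U')^{r+1}.
\end{equation}
We put
\[
  \mathcal B:=\trop^{-1}(V)\subset(\GG_m^N)^{\an},\qquad
  \mathcal Y:=\psi^{-1}(\mathcal B)\cap
  \prod_j\bigl(Y_j^{\an}\cap\trop^{-1}(U)\bigr).
\]
The space $\mathcal Y$ is a non-empty open subspace of
$(\prod_jY_j)^{\an}$. Thus it has pure dimension $N$ and no boundary.

\smallskip
\textbf{Step 2.}\quad
We show that $\psi\colon\mathcal Y\to\mathcal B$ is finite and surjective.
By \eqref{eqn:confined}, the inverse image of a compact subset of
$\mathcal B$ is closed in the compact space $\trop^{-1}((U')^{r+1})$. So
$\psi$ is topologically proper. Since $\mathcal Y$ is separated and has no
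boundary, $\psi$ is a proper morphism of analytic spaces (see
\cite[\S3.1]{Be}).

The global functions on a fiber of a proper morphism form a finite algebra
over its base field. Hence each coordinate of $T^{r+1}$ satisfies a
polynomial equation on each fiber of $\psi$, and the fibers are finite. A
proper morphism with finite fibers is finite (see \cite[\S3.3]{Be}).
Therefore the image of $\psi$ is a closed analytic subset of $\mathcal B$
of dimension $N$. Since $\mathcal B$ is connected and smooth of dimension
$N$, the image is all of $\mathcal B$.

\smallskip
\textbf{Step 3.}\quad
We choose $c\in\GG_m^m(\KK)$ with $\trop(c)=\lambda(x)$. Then
$(1,\ldots,1,c)\in\mathcal B(\KK)$. By Step~2, the fiber over this point
is non-empty and finite over $\KK$, so it has a $\KK$-point. Such a point
has the form $(y,\ldots,y)$, where $y\in\bigcap_jY_j(\KK)$, $\trop(y)\in
U$ and $\lambda(\trop(y))=\lambda(x)$. By \eqref{eqn:isolated}, we have
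$\trop(y)=x$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:cycles}}
\label{sec:main}
In this section, we prove the results that hold for arbitrary graphs, and
we give an example. We start with the statement on algebraic curves.

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
Since $L\in Y$, we have $h^0(L)\geq1$. Suppose that $h^0(L)=k+1$ with
$0\leq k<r$. We let the divisors $\widetilde E_j$ vary. Regarding a point
of $X^r$ as an effective divisor of degree $r$, we consider the closed set
\[
  I:=\{(L',F_0,\ldots,F_r)\in\Pic^d(X)\times(X^r)^{r+1}\mid
  h^0(L'(-F_j))>0\text{ for all }j\}
\]
and its point $\xi:=(L,\widetilde E_0,\ldots,\widetilde E_r)$. The fiber
of $I\to(X^r)^{r+1}$ through $\xi$ is $Y$. Hence
\begin{equation}
\label{eqn:upper}
  \dim_\xi I\leq\rho(g,r,d)+r(r+1).
\end{equation}

Let $W$ be an irreducible component of $W^k_d(X)\setminus W^{k+1}_d(X)$
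containing $L$, with its reduced structure. Then $\dim W\geq\rho(g,k,d)$.
We fix a Poincar\'e bundle. By Grauert's theorem, the spaces $H^0(L')$ for
$L'\in W$ form a vector bundle of rank $k+1$. For each $j$, the
restriction maps
\[
  H^0(L')\to H^0(L'|_{F_j})
\]
define a map from a bundle of rank $k+1$ to a bundle of rank $r$ on the
irreducible variety $W\times(X^r)^{r+1}$. The intersection of this variety
with $I$ is the locus where all these $r+1$ maps have rank at most $k$,
and it contains $\xi$.

We impose the $r+1$ conditions one after another, each time passing to an
irreducible component through $\xi$. Each condition lowers the dimension
by at most $r-k$. Hence
\begin{equation}
\label{eqn:lower}
  \dim_\xi I\geq\rho(g,k,d)+r(r+1)-(r+1)(r-k).
\end{equation}
We have $\rho(g,k,d)-\rho(g,r,d)=(r-k)(g-d+r+k+1)$. Thus the right-hand
side of \eqref{eqn:lower} exceeds that of \eqref{eqn:upper} by
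$(r-k)(g-d+k)$. This number is positive because $d\leq g-1$, and we have a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose effective divisors $\widetilde E_j$ on $X$ with
$\tau_*(\widetilde E_j)=E_j$, and we put $Y_j:=W^0_{d-r}(X)+[\widetilde
E_j]$. Each $Y_j$ is irreducible of codimension $g-d+r$ in $\Pic^d(X)$.
Since $\tau$ is surjective, we have
\[
  \trop(Y_j)=W_{d-r}(\Gamma)+[E_j].
\]
Proposition~\ref{prop:proper}, with $m=\rho$, gives a point $L$ of
$Y:=\bigcap_jY_j$ with $\trop(L)=x$.

Let $Y'$ be an irreducible component of $Y$ through $L$. By
Theorem~\ref{thm:Gubler}, the set $\trop(Y')$ has local dimension $\dim
Y'$ at $x$. It is contained in $\bigcap_j\trop(Y_j)$, so $\dim
Y'\leq\rho$. Thus $\dim_LY\leq\rho$, and Proposition~\ref{prop:excess}
shows that $L\in W^r_d(X)$. The last assertion follows from
Theorem~\ref{thm:specialization}.
\end{proof}

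\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
By Lemma~\ref{lemma:rigid}(2), near $[D]$ the set
$\bigcap_j(W_{d-r}(\Gamma)+[E_j])$ is an affine subspace whose direction
is the annihilator of $\bigoplus_jZ(B_j)$. Its dimension is
$g-(r+1)(g-d+r)=\rho$. By Theorem~\ref{thm:main}, there is $L\in W^r_d(X)$
with $\trop(L)=[D]$. By Theorem~\ref{thm:specialization} and
Lemma~\ref{lemma:rigid}(1),
\[
  r+1\leq h^0(L)\leq h(D)\leq h(B_0)+r=r+1.
\]
Since every metric graph is the skeleton of some curve over $\KK$ (see
\cite{ABBR}), all the assertions follow.
\end{proof}

\begin{Example}
Let $\Gamma$ be the Petersen graph with arbitrary edge lengths. It has
genus $6$. Its vertices are the $2$-element subsets of $\{1,\ldots,5\}$,
two of them being adjacent when they are disjoint. Fix $i$, and let $D$ be
the sum of the four vertices that contain $i$.

The complement of $\Supp(D)$ has three components $T_0,T_1,T_2$, and the
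closure of each is a tree whose four leaves are the points of $D$. Moving
the four points by the same small distance into $T_j$ gives a divisor
$D_j\sim D$. For $j=0,1$, let $E_j$ be one point of $D_j$, and put
$B_j:=D_j-E_j$. Then $B_j$ is non-separating, and $Z(B_j)$ consists of the
cycles that avoid $T_j$. A cycle that avoids $T_0$ and $T_1$ lies in the
closure of $T_2$, so $Z(B_0)\cap Z(B_1)=0$. By
Corollary~\ref{cor:cycles}, the divisor $D$ lifts to a pencil of degree
$4$ on every curve with skeleton $\Gamma$.
\end{Example}

\section{Graphs with general transmission}
\label{sec:transmission}
In this section, we prove Theorem~\ref{thm:transmission}. We consider the
following two conditions on $(\Gamma,u,v)$.
\begin{enumerate}
\item[(D)]
$(\Gamma,u,v)$ has general transmission, and $\dim W^\sigma\leq
g-\inv(\sigma)$ for every $\sigma\in\Sfr$.
\item[(P)]
The condition (D) holds, and every non-empty $W^\sigma$ is pure of
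dimension $g-\inv(\sigma)$.
\end{enumerate}

\begin{Proposition}
\label{prop:dense}
If $(\Gamma,u,v)$ has general transmission and $[u-v]$ generates a dense
subgroup of $\Pic^0(\Gamma)$, then the condition \textup{(D)} holds.
\end{Proposition}

\begin{proof}
If $\inv(\sigma)>g$, then $W^\sigma$ is empty. We proceed by descending
induction on $\inv(\sigma)$. Let $\inv(\sigma)\leq g$, and put $m:=\dim
W^\sigma$. We may assume that $m\geq1$. Let $P\subseteq W^\sigma$ be a
small relatively open polytope of dimension $m$.

We take a non-separating divisor of degree $g$. Removing one of its points
gives, by Lemma~\ref{lemma:rigid}, a relatively open polytope of dimension
$g-1$ in $\Theta$. The directions of the $g$ polytopes obtained in this
way are hyperplanes with zero intersection. So one of these polytopes, say
$F$, has a direction that does not contain the direction of $P$. The map
\[
  F\times P\to\Pic^{-1}(\Gamma),\qquad(y,x)\mapsto y-x
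\]
is then an affine submersion. Its image is open, and its non-empty fibers
have dimension $m-1$.

The classes $[au-(a+1)v]$ with $a\in\ZZ$ are dense in $\Pic^{-1}(\Gamma)$,
and they remain dense when finitely many $a$ are discarded. Hence one of
them lies in the image and satisfies $s_\sigma(a,a+1)=0$. For this $a$,
the set $P\cap W^{t_a}$ has dimension at least $m-1$ by
\eqref{eqn:simple}.

If $[D]\in P\cap W^{t_a}$, then $\sigma_D\geq\sigma$ and
$s_{\sigma_D}(a,a+1)>0$, so that $\sigma_D>\sigma$. Thus $P\cap W^{t_a}$
is covered by the countably many polyhedral sets $W^{\sigma'}$ with
$\sigma'>\sigma$. By induction, each of them has dimension at most
$g-\inv(\sigma)-1$. It follows that $m-1\leq g-\inv(\sigma)-1$.
\end{proof}

Theorem~\ref{thm:transmission} follows from Proposition~\ref{prop:dense}
and the first two assertions of the next proposition.

\begin{Proposition}
\label{prop:D}
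Assume that $(\Gamma,u,v)$ satisfies \textup{(D)}. Let $X$ be a curve with
skeleton $\Gamma$, and let $r\geq0$ and $d$ satisfy $g-d+r\geq1$.
\begin{enumerate}
\item
We have $\dim W^r_d(\Gamma)\leq\rho$.
\item
The set $\trop(W^r_d(X))$ consists of the points at which $W^r_d(\Gamma)$
has local dimension $\rho$.
\item
If \textup{(P)} holds, then $\trop(W^r_d(X))=W^r_d(\Gamma)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Subtraction from the canonical class exchanges $(r,d)$ with
$(g-d+r-1,\,2g-2-d)$, both on $X$ and on $\Gamma$. It preserves $\rho$ and
commutes with $\trop$. So we may assume that $d\leq g-1$. We may also
assume that $r\leq d$, since otherwise both loci are empty. We put
$c:=g-d$ and $s:=c+r$. For a divisor $D$ of degree $d$, we write $\pi_D$
for $\sigma_{D+cu}$, so that
\begin{equation}
\label{eqn:pi}
  h(D-iu-jv)=\#\{n\geq j\mid\pi_D(n)\leq-c-i\}.
\end{equation}

\smallskip
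\textbf{Step 1.}\quad
Define $\omega\in\Sfr$ by
\[
  \omega(n):=\begin{cases}
  n+r+1&(-s\leq n\leq-1),\\
  n-s&(0\leq n\leq r),\\
  n&(\text{otherwise}).
  \end{cases}
\]
Then $\inv(\omega)=(r+1)s=g-\rho$. Counting separately according to the
signs of $a+c$ and $b$, we find
\begin{equation}
\label{eqn:omega}
  s_\omega(a,b)=\max\bigl\{0,\ a-b+1,\
  r+1-\max(0,-c-a)-\max(0,b)\bigr\}.
\end{equation}
In particular, $s_\omega(-c,0)=r+1$. Conversely, if $h(D)\geq r+1$, then
$h(D+(c+a)u-bv)$ is at least each of the three terms in
\eqref{eqn:omega}. Therefore
\[
  W^r_d(\Gamma)+[cu]=W^\omega.
\]
This proves (1). It also shows that, under (P), the set $W^r_d(\Gamma)$ is
empty or pure of dimension $\rho$. Thus (3) follows from (2).

\smallskip
\textbf{Step 2.}\quad
We show that $[D]\in\trop(W^r_d(X))$ if $\pi_D=\omega$. We put
$E_j:=(r-j)u+jv$ for $0\leq j\leq r$, and
\[
  Q:=\bigcap_{j=0}^r\bigl(W_{d-r}(\Gamma)+[E_j]\bigr).
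\]
Then $[D]\in Q$, and \eqref{eqn:omega} gives $h(D-E_j-v)=0$ for every $j$.
Since the effective classes form a closed set, we also have
$h(D'-E_j-v)=0$ for all $[D']$ near $[D]$.

Suppose that such a class $[D']$ lies in $Q$. By \eqref{eqn:pi}, there is
an integer $n\geq j$ with $\pi_{D'}(n)\leq-c-r+j$, and there is no such
integer $n\geq j+1$. Hence $\pi_{D'}(j)\leq-c$ for $j=0,\ldots,r$, and so
$h(D')\geq r+1$. Thus $Q$ is contained in $W^r_d(\Gamma)$ near $[D]$. By
(1), its local dimension at $[D]$ is at most $\rho$, and
Theorem~\ref{thm:main} applies.

\smallskip
\textbf{Step 3.}\quad
By (D), the classes $[D]\in W^r_d(\Gamma)$ with $\pi_D\neq\omega$ lie in a
countable union of polyhedral sets of dimension less than $\rho$. Hence
each point at which $W^r_d(\Gamma)$ has local dimension $\rho$ is in the
closure of the set of classes treated in Step~2. Since $\trop(W^r_d(X))$
is closed, it contains all these points.

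Conversely, every component of $W^r_d(X)$ has dimension at least $\rho$.
By Theorem~\ref{thm:Gubler} and \eqref{eqn:inclusion}, the local dimension
of $W^r_d(\Gamma)$ is at least $\rho$ at each point of $\trop(W^r_d(X))$.
Together with (1), this proves (2).
\end{proof}

\section{Chains of loops and theta graphs}
\label{sec:chain}
In this section, we prove Theorem~\ref{thm:chain} by verifying the
condition (P). For finite theta graphs, submodularity and the number of
inversions are studied in \cite{PS}. We give a direct argument for our
links.

\begin{Lemma}
\label{lemma:link}
A very general link satisfies the condition \textup{(P)}.
\end{Lemma}

\begin{proof}
For a segment, we have $h(D)=\max(0,\deg(D)+1)$. Then $\sigma_D$ is the
identity and the assertion is clear. We now consider the types (b) and
(c), and we put $\eta:=[u-v]$.

\smallskip
\textbf{Step 1.}\quad
We show that any $g$ of the translates $\Theta+k\eta$, for distinct
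integers $k$, have finite intersection, and that any $g+1$ of them have
empty intersection. In type (b), this holds because $\Theta$ is a point
and $\eta$ has infinite order.

In type (c), we orient the edges from $w$ to $w'$, and we identify
$\Pic^1(\Gamma)$ with $\Pic^0(\Gamma)$ by subtracting $[w]$. Then $\Theta$
is the union of the images of $e_1,e_2,e_3$, which are pairwise
non-parallel segments. Evaluation on the cycles $e_2-e_3$, $e_3-e_1$ and
$e_1-e_2$ defines homomorphisms
\[
  \phi_1,\phi_2,\phi_3\colon\Pic^0(\Gamma)\to
  \RR/(\QQ\ell_1+\QQ\ell_2+\QQ\ell_3).
\]
Their sum is zero, $\phi_i$ vanishes on the image of $e_i$, and
\[
  \phi_1(\eta)=-q,\qquad\phi_2(\eta)=-p,\qquad\phi_3(\eta)=p+q.
\]
Since each $\phi_i(\eta)$ has infinite order, two points in the image of
the same edge never differ by $k\eta$ with $k\neq0$. Thus two of the
translates meet only at crossings of non-parallel segments, and there are
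finitely many of these.

Suppose that $z+k_1\eta$, $z+k_2\eta$ and $z+k_3\eta$ lie in $\Theta$,
with $k_1,k_2,k_3$ distinct. After renumbering, $z+k_i\eta$ lies in the
image of $e_i$. Adding the equations $\phi_i(z+k_i\eta)=0$, we get
$(k_3-k_2)p+(k_3-k_1)q=0$ in the quotient space. This contradicts the
independence of $p$ and $q$.

\smallskip
\textbf{Step 2.}\quad
We show that the link is submodular. Suppose that $\Delta(D)<0$. Then
\[
  h(D)=h(D-u)=h(D-v)=h(D-u-v)+1.
\]
So $[D-u]$ and $[D-v]$ are effective. By the Riemann--Roch theorem, so are
$[K_\Gamma-D+u]$ and $[K_\Gamma-D+v]$. Hence $0\leq\deg(D)-1\leq2g-2$. In
the two extreme cases we would have $D-u\sim D-v$, which is impossible
because $\eta\neq0$. Therefore the link is of type (c) and $\deg(D)=2$. A
divisor of degree $1$ on a graph of positive genus has rank at most $0$.
Thus $h(D)=1$ and $h(D-u-v)=0$. It follows that $D\not\sim K_\Gamma$ and
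that $D\sim u+y$ for a point $y\neq v$.

If $y$ is not on the closed edge $e_1$, then $u+y$ is non-separating. By
Lemma~\ref{lemma:rigid}(1), the class $[D-v]$ is not effective, which is a
contradiction.

If $y\in e_1$, we move $u$ and $y$ apart along $e_1$ at equal speed until
one of them is at a vertex. This does not change the class. Exchanging the
names of the vertices if necessary, we get $D\sim w+y'$ with $y'\in e_1$.
Here $y'\neq w'$, because $K_\Gamma=w+w'$. We run Dhar's burning algorithm
from $v$ (see \cite{Luo}). The fire passes $w'$ and reaches $w$ along
$e_2$ and $e_3$, and also along $e_1$ if $y'=w$. Thus $w$ burns, and then
the whole graph burns. Hence $w+y'$ is $v$-reduced. It does not contain
$v$, so $[D-v]$ is not effective. This is again a contradiction.

\smallskip
\textbf{Step 3.}\quad
Let $D$ have degree $g$. By Step~1, there are at most $g$ integers $a$
with $[D+au-(a+1)v]\in\Theta$. For every other $a$, both counts in
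\eqref{eqn:sigma} vanish at $(a,a+1)$, so $\sigma_D$ preserves the set
$\{n\leq a\}$. Thus $\sigma_D$ lies in a subgroup generated by at most $g$
of the transpositions $t_a$.

Since $g\leq2$, we get $\inv(\sigma_D)\leq g$, unless $g=2$ and $\sigma_D$
is a transposition $(a,\,a+2)$. In the latter case \eqref{eqn:sigma} gives
\[
  h(D+(a+1)u-(a+1)v)=2,\qquad h(D+au-(a+2)v)=1.
\]
The first of these divisors has degree $2$, so it is equivalent to
$K_\Gamma$. The second has degree $0$, so it is principal. Hence $u+v\sim
K_\Gamma$. This contradicts Lemma~\ref{lemma:rigid}(1), as $u+v$ is
non-separating. We conclude that the link has general transmission.

It remains to examine $W^\sigma$. If $\inv(\sigma)>g$, it is empty. If
$\inv(\sigma)=0$, it is all of $\Pic^g(\Gamma)$. If $\inv(\sigma)=1$, it
is a translate of $\Theta$, which is pure of dimension $g-1$. If
$\inv(\sigma)=2=g$, then $\sigma=t_at_b$ with $a\neq b$, and
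$W^\sigma\subseteq W^{t_a}\cap W^{t_b}$ is finite by Step~1.
\end{proof}

The relation between gluing and the Demazure product used in the next
proof is due to Pflueger (see \cite{Pf, PS}).

\begin{Lemma}
\label{lemma:glue}
If $(\Gamma_1,u_1,v_1)$ and $(\Gamma_2,u_2,v_2)$ satisfy the condition
\textup{(P)}, then so does their chain $(\Gamma,u_1,v_2)$.
\end{Lemma}

\begin{proof}
Let $g_i$ be the genus of $\Gamma_i$, let $h_i$ be the function $h$ on
$\Gamma_i$, and let $o$ be the point $v_1=u_2$. Addition of divisors
identifies $\Pic^{g_1}(\Gamma_1)\times\Pic^{g_2}(\Gamma_2)$ with
$\Pic^g(\Gamma)$, where $g=g_1+g_2$.

Let $D_i$ be any divisor on $\Gamma_i$. The class $[D_1+D_2]$ is effective
if and only if $[D_1-lo]$ and $[D_2+lo]$ are both effective for some
$l\in\ZZ$. Considering the least $l$ with $h_1(D_1-lo)=0$, we see that
$[D_1+D_2]$ is not effective if and only if
\[
  h_1(D_1-lo)=h_2(D_2+(l-1)o)=0\quad\text{for some }l.
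\]
We apply this to $D_1-E_1$ and $D_2-E_2$, with $E_i$ effective on
$\Gamma_i$, and minimize $\deg(E_1)+\deg(E_2)$. We obtain
\[
  h(D_1+D_2)=\min_{l\in\ZZ}\bigl(h_1(D_1-lo)+h_2(D_2+(l-1)o)\bigr).
\]

Now let $\deg(D_i)=g_i$ and $D:=D_1+D_2$. By this formula and
Theorem~\ref{thm:Demazure}(1),
\[
  h(D+au_1-bv_2)=s_{\sigma_{D_1}\star\sigma_{D_2}}(a,b).
\]
Every divisor on $\Gamma$ is of the form $D+au_1$ for some such $D$. Hence
the chain is submodular, and $\sigma_D=\sigma_{D_1}\star\sigma_{D_2}$. By
Theorem~\ref{thm:Demazure}(2), we have $\inv(\sigma_D)\leq g_1+g_2$ and
\[
  W^\sigma(\Gamma)=\bigcup W^\alpha(\Gamma_1)\times W^\beta(\Gamma_2),
\]
where the union runs over the finitely many factorizations
$\sigma=\alpha\beta$ with $\inv(\sigma)=\inv(\alpha)+\inv(\beta)$. Each
non-empty term is pure of dimension $g-\inv(\sigma)$. This proves (P).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
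By Lemma~\ref{lemma:link} and Lemma~\ref{lemma:glue}, the chain satisfies
(P). Let $D$ have degree $d$ and rank $r$. We claim that there is
$L\in\Pic^d(X)$ with $\trop(L)=[D]$ and $h^0(L)\geq r+1$. If $r=-1$ or
$r=d-g$, any lift of $[D]$ will do. Otherwise we have $r\geq0$ and
$g-d+r\geq1$, and the claim is Proposition~\ref{prop:D}(3). By
Theorem~\ref{thm:specialization}, we have $h^0(L)=r+1$, and $L$ is
represented by a divisor $\widetilde D$ with $\tau_*(\widetilde D)=D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
O. Amini and M. Baker,
\emph{Linear series on metrized complexes of algebraic curves},
Math. Ann. \textbf{362} (2015).

\bibitem{ABBR}
O. Amini, M. Baker, E. Brugall\'e and J. Rabinoff,
\emph{Lifting harmonic morphisms I, II},
Res. Math. Sci. \textbf{2} (2015); Algebra Number Theory \textbf{9} (2015).

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
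\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{B}
M. Baker,
\emph{Specialization of linear systems from curves to graphs},
Algebra Number Theory \textbf{2} (2008).

\bibitem{BJ}
M. Baker and D. Jensen,
\emph{Degeneration of linear series from the tropical point of view and
applications}, arXiv:1504.05544.

\bibitem{BN}
M. Baker and S. Norine,
\emph{Riemann--Roch and Abel--Jacobi theory on a finite graph},
Adv. Math. \textbf{215} (2007).

\bibitem{BR}
M. Baker and J. Rabinoff,
\emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and
lifting meromorphic functions from tropical to algebraic curves},
Int. Math. Res. Not. (2015).

\bibitem{Be}
V. G. Berkovich,
\emph{Spectral theory and analytic geometry over non-Archimedean fields},
Amer. Math. Soc., 1990.

\bibitem{BB}
A. Bj\"orner and F. Brenti,
\emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{Ca}
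D. Cartwright,
\emph{Lifting matroid divisors on tropical curves},
Res. Math. Sci. \textbf{2} (2015).

\bibitem{CJP}
D. Cartwright, D. Jensen and S. Payne,
\emph{Lifting divisors on a generic chain of loops},
Canad. Math. Bull. \textbf{58} (2015).

\bibitem{CDPR}
F. Cools, J. Draisma, S. Payne and E. Robeva,
\emph{A tropical proof of the Brill--Noether theorem},
Adv. Math. \textbf{230} (2012).

\bibitem{GK}
A. Gathmann and M. Kerber,
\emph{A Riemann--Roch theorem in tropical geometry},
Math. Z. \textbf{259} (2008).

\bibitem{Gu}
W. Gubler,
\emph{Tropical varieties for non-Archimedean analytic spaces},
Invent. Math. \textbf{169} (2007).

\bibitem{He}
X. He,
\emph{Lifting divisors with imposed ramifications on a generic chain of
loops}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{LPP}
C. M. Lim, S. Payne and N. Potashnik,
\emph{A note on Brill--Noether theory and rank-determining sets for metric
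graphs}, Int. Math. Res. Not. (2012).

\bibitem{Luo}
Y. Luo,
\emph{Rank-determining sets of metric graphs},
J. Combin. Theory Ser. A \textbf{118} (2011).

\bibitem{LM}
Y. Luo and M. Manjunath,
\emph{Smoothing of limit linear series of rank one on saturated metrized
complexes of algebraic curves}, Canad. J. Math. \textbf{70} (2018).

\bibitem{MZ}
G. Mikhalkin and I. Zharkov,
\emph{Tropical curves, their Jacobians and theta functions},
Contemp. Math. \textbf{465} (2008).

\bibitem{OP}
B. Osserman and S. Payne,
\emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013).

\bibitem{Pf}
N. Pflueger,
\emph{An extended Demazure product on integer permutations via min-plus
matrix multiplication}, arXiv preprint, 2022.

\bibitem{PS}
N. Pflueger and N. Solomon,
\emph{Twice-marked banana graphs \& Brill--Noether generality},
arXiv preprint, 2022.

\bibitem{Ra}
J. Rabinoff,
\emph{Tropical analytic geometry, Newton polygons, and tropical
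intersections}, Adv. Math. \textbf{229} (2012).

\end{thebibliography}

\end{document}
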